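# The asymptotic Plateau problem for split $G_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete alternating holomorphic curve in $\mathbb H^{4,2}$ with nowhere vanishing second fundamental form is determined by its boundary at infinity. We also prove that every $G_2'$-positive curve bounds one. As a consequence we obtain Evans's conjecture that the map from polynomial sextic differentials to annihilator polygons is a homeomorphism onto its image. The main tool is a global, nonlinear form of Nie's observation that these curves are saddle points of area.

## 1. Introduction

Let $V=\mathbb R^{4,3}$, and let $G=G_2'\subset \mathrm{SO}(V)$ be the split real form of $G_2$. The quadric $\mathbb H^{4,2}=\{\langle v,v\rangle=-1\}$ carries a $G$-invariant almost complex structure $J$.

Following Nie [Nie], an **A-curve** is a connected, immersed, spacelike $J$-holomorphic curve whose second fundamental form is timelike and nowhere zero. Write $g$ for its metric and $\beta>0$ for the length of $\mathrm{II}(e,e)$, where $e$ is a unit tangent vector. The curve is **complete** if both $g$ and $\beta^2g$ are complete. This is the notion of completeness for the associated Toda system introduced by Li and Mochizuki [LM].

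The **boundary** $\partial X$ of a curve $X$ is the set of null rays at which it accumulates. Its projectivization lies in the Einstein universe $\mathrm{Ein}$ of null lines. A **positive curve** in $\mathrm{Ein}$ is the projection of a continuous map from $S^1$ to the full flag manifold of $G$ that is positive in the sense of Fock and Goncharov [FG].

### Previous results

The asymptotic Plateau problem is solved for the other rank two groups of higher Teichmüller theory. For $\mathrm{SL}_3\mathbb R$ this is due to Cheng and Yau [CY2], and for $\mathrm{SO}(2,n)$ to Bonsante and Schlenker [BS] and to Labourie, Toulisse and Wolf [LTW]. Polygonal boundaries were treated by Dumas and Wolf [DW] and by Tamburelli and Wolf [TW].

To my knowledge, the best results for $G_2'$ are the following.

* A Hitchin representation of a *closed* surface group has a unique equivariant A-curve, up to the antipodal map (Labourie [La2]; see also Baraglia [Ba] and [Nie]).
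* A-curves are *infinitesimally* rigid on closed surfaces [La2, Nie, CT]. On open surfaces this is known for compactly supported or suitably integrable variations (Nie [Nie], Li and Zhang [LZ]).
* Complete solutions of the Toda system can be constructed from holomorphic differentials [LM, DL2, Ev].
* Evans [Ev] proved that the curve defined by a polynomial sextic differential of degree $k$ bounds an "annihilator polygon" with $k+6$ vertices. He conjectured that the resulting map of moduli spaces is a homeomorphism onto its image, and left injectivity open.

Riestenberg and Smillie [RS] solve a related Dirichlet problem for harmonic maps from a fixed hyperbolic plane. Their maps need not be conformal.

### New results

**Theorem A.** *Every complete A-curve is a properly embedded plane. Two complete A-curves with the same boundary coincide. If complete A-curves satisfy $\partial X_j\to\partial X$ in the Hausdorff topology, then $X_j\to X$ smoothly, for suitable base points.*

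No group action, boundary regularity or quasisymmetry is assumed.

**Theorem B.** *Every positive curve in $\mathrm{Ein}$ is the projectivized boundary of a complete A-curve, which is unique up to the antipodal map.*

**Theorem C (Evans's conjecture).** *For every $k$, the boundary map from the moduli space of polynomial sextic differentials of degree $k$ to the moduli space of oriented annihilator $(k+6)$-gons is a homeomorphism onto its image. The same holds for the marked moduli spaces.*

We do not characterize the non-positive curves that occur as boundaries, and we do not identify the image in Theorem C.

### The idea

Nie's key observation is that the second variation of area is positive on the spacelike part of the normal bundle and negative on the timelike part. This rests on bounds of the kind found by Dai and Li [DL1].

We exponentiate both parts. The spacelike normals of a curve $X$ sweep out a spacelike 4-manifold $P_X$, and the timelike normals of a second curve $Y$ sweep out 2-spheres. Each sphere meets $P_X$ exactly once. This defines a map $Y\to X$, and Nie's two signs say that it does not increase area. Playing it against the map $X\to Y$ proves uniqueness when the area growth is quadratic (§4). We then show that any counterexample could be deformed to one of quadratic growth (§§5–6).

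Throughout, $C$ and $c$ denote positive constants. Unless stated otherwise they are universal.

## 2. Preliminaries

Write $V=\mathbb R\oplus\mathbb C^3$, with
$$\langle v,v\rangle=-v_0^2+|v_1|^2-|v_2|^2+|v_3|^2 .$$
Put $\omega_k=\frac i2dv_k\wedge d\bar v_k$ and
$$\varphi=dv_0\wedge(\omega_1-\omega_2+\omega_3)-\operatorname{Im}(dv_1\wedge dv_2\wedge dv_3).$$
Then $G$ is the stabilizer of $\varphi$, and $\langle J_pa,b\rangle=\varphi(p,a,b)$. The stabilizer of $e_0=(1,0,0,0)$ is $\mathrm{SU}(2,1)$.

The symmetric space $\mathcal S$ of $G$ is the orbit of the negative 3-plane $\{v_1=v_3=0\}$. For $N\in\mathcal S$, the form $\varphi|_N$ is a unit volume form and $\varphi(N,N,N^\perp)=0$. Changing the sign of $\langle\,,\rangle$ on $N$ gives a Euclidean norm $|\cdot|_N$ on $V$.

### Structure equations

We recall these from [Ba, Nie, CT], in the present coordinates. An A-curve $F:\Sigma\to\mathbb H^{4,2}$ has local frames $\hat F:\Sigma\to G$ with $F=\hat Fe_0$. They split $V$ as
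$$\mathbb RF\oplus W_1\oplus W_2\oplus W_3,$$
where $W_1$ is the tangent plane and $W_2$ is the image of $\mathrm{II}$.

The trivial connection is $d=\nabla+\Psi$. Here $\nabla$ is unitary and preserves the summands, and
$$\Psi v=\Big(\operatorname{Re}(\bar\theta v_1),\ \ \theta v_0+\beta\bar\theta v_2,\ \ \beta\theta v_1+\bar\theta(\tfrac12\bar v_3+\bar\kappa v_3),\ \ \tfrac12\bar\theta\bar v_2+\kappa\theta v_2\Big).\tag{1}$$
The $(1,0)$-form $\theta$ satisfies $g=|\theta|^2$, and it determines the frame. The coefficients $\frac12$ are forced by the invariance of $\varphi$. Subscripts $1,2$ on a 1-form denote its values on the vectors where $\theta=1$ and $\theta=i$.

Flatness says that $q=\beta^2\kappa\,\theta^6$ is holomorphic and that
$$K=2\beta^2-1,\qquad \Delta\log\beta^2=12\beta^2-5-4|\kappa|^2,\tag{2}$$
where $K$ is the curvature of $g$. It follows that, where $\kappa\ne0$,
$$\Delta\log|\kappa|^2=8|\kappa|^2-2.\tag{3}$$
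Conversely, such data $(g,\beta,q)$ on a simply connected surface determine an A-curve up to $G$. We write $|q|=\beta^2|\kappa|$.

The Gauss map is $N(x)=\mathbb RF(x)\oplus W_2(x)\in\mathcal S$, and we abbreviate $|\cdot|_{N(x)}$ to $|\cdot|_x$. Norms of $V$-valued and $\operatorname{End}V$-valued tensors on a curve are taken with respect to $g$ and $|\cdot|_x$.

We pass to universal covers. This loses nothing, since they will turn out to be embedded.

**Lemma 2.1.** *Complete A-curves have the following properties.*

(a) *$\frac5{12}\le\beta^2\le\frac12$ and $|\kappa|\le\frac12$. Thus $-\frac16\le K\le0$. If $q=0$, then $K=-\frac16$.*

(b) *All derivatives of $\Psi$ are universally bounded. A sequence of pointed complete A-curves with $N(x_j)$ bounded in $\mathcal S$ subconverges smoothly to a complete A-curve.*

(c) *If $g=h|dz|^2$ and $q=f\,dz^6$ on a coordinate disc $|z|\le r$, then*
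$$|f(0)|^{1/3}\le h(0)\le C\big(r^{-2}+\sup|f|^{1/3}\big).$$

*Proof.* (a) We use the Cheng–Yau maximum principle [CY1]. On a complete surface with curvature bounded below, if a smooth $u\ge0$ satisfies $\Delta\log u\ge au-b$ where $u>0$, with constants $a,b>0$, then $u\le b/a$.

Since $K\ge-1$, equation (3) gives $|\kappa|^2\le\frac14$. Then (2) gives $\beta^2\le\frac12$, and $\beta^2\le\frac5{12}$ if $q=0$.

The metric $\beta^2g$ has curvature $-4+\beta^{-2}(\frac32+2|\kappa|^2)\ge-4$. Its Laplacian $\Delta'$ satisfies $\Delta'\log\beta^{-2}\ge5\beta^{-2}-12$. Hence $\beta^2\ge\frac5{12}$.

(b) By (a), $\Sigma$ is a Hadamard surface of bounded curvature, so it has uniform conformal charts. Apply elliptic regularity to (2). The lower bound on $\beta$ passes to limits.

(c) The lower bound follows from $|f|=\beta^2|\kappa|h^3$. For the upper bound put $\eta=\beta^{2/3}h\le h$. Then $|\kappa|=|f|/\eta^3$, and the Euclidean Laplacian of $\log\eta$ is $\frac h3(1-4|\kappa|^2)$.

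Consider a maximum point of $(r^2-|z|^2)^2\eta$. If $|\kappa|\ge\frac14$ there, then $\eta^3\le4|f|$. Otherwise $\eta/4\le8r^2(r^2-|z|^2)^{-2}$. Either case gives the bound. ∎

### The flat curve

Take $\theta=dz$, $\beta^2=\frac12$ and $\kappa=\frac12$, so that $\hat F(z)=\exp\Psi(z)$. For $\zeta^6=1$, the vector
$$E_\zeta=(1,\sqrt2\zeta,\sqrt2\zeta^2,\zeta^3)$$
is an eigenvector of $\Psi(z)$ with eigenvalue $\sqrt2\operatorname{Re}(\bar z\zeta)$. The remaining eigenvalue is $0$. Therefore
$$F(z)=\tfrac16\sum_{\zeta^6=1}e^{\sqrt2\operatorname{Re}(\bar z\zeta)}E_\zeta.\tag{4}$$

### Linear functions

Let $\xi\in V$ have components $\xi_k$ in the moving frame, and put $u=\xi_0=-\langle\xi,F\rangle$. By (1),
$$|du|=|\xi_1|,\qquad \operatorname{Hess}u=u\,g+\beta\operatorname{Re}(\bar\xi_2\theta^2),\qquad\Delta u=2u.\tag{5}$$

**Lemma 2.2.** *Let $X$ be a complete A-curve. If $\langle\xi,\xi\rangle\le0$ and $\langle\xi,X\rangle\le0$, then $|\xi|_x\le-C\langle\xi,F(x)\rangle$ for all $x$.*

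*Proof.* Since $u\ge0$, the Harnack and Schauder estimates give $|\xi_1|+|\xi_2|\le C\xi_0$. Moreover $|\xi_3|^2\le\xi_0^2+|\xi_2|^2$. ∎

## 3. The ruled four-manifold

From now on all A-curves are complete. Define
$$P_X=\{aF(x)+\nu:\ x\in\Sigma,\ \nu\in W_3(x),\ a=\sqrt{1+|\nu|^2}\}\subset\mathbb H^{4,2}.$$
For $p=aF+\nu$, equation (1) gives $dp=H+Z$, where
$$H=\Psi p=(0,a\theta,\bar\theta\bar m,0),\qquad m=\tfrac12\nu+\kappa\bar\nu,\qquad Z=(da,0,0,\nabla\nu).$$
The form $Z$ is tangent to the hyperbolic plane in $\mathbb RF\oplus W_3$, so it is spacelike.

Because $|\kappa|\le\frac12$, we have $|m|\le|\nu|$ and $\operatorname{Re}(\nu\bar m)\ge0$. Hence
$$\langle H,H\rangle=(a^2-|m|^2)\,g\ge g,\tag{6}$$
$$\varphi(p,H_1,H_2)=a\big(a^2+|m|^2+2\operatorname{Re}(\nu\bar m)\big)\ge a^3.\tag{7}$$
Formula (7) holds for any $a>0$ and any $\nu$, including the null case $a=|\nu|=1$.

**Proposition 3.1.**

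(a) *$P_X$ is properly embedded and spacelike. It meets each $N\in\mathcal S$ transversally in exactly one point $p_X(N)$. We write $\pi_X(N)\in X$ for the point $x$ over which it lies.*

(b) *$\langle p,p'\rangle\le-1$ for all $p,p'\in P_X$.*

(c) *If $X_j\to X$ smoothly, then $p_{X_j}\to p_X$ and $\pi_{X_j}\to\pi_X$ smoothly on compact sets. Every limit of rays through points of $P_{X_j}$ lies in $\overline{\mathbb R_+P_X}$.*

*Proof.* By (6), the induced metric is positive definite and dominates $g+dr^2$, where $|\nu|=\sinh r$. So it is complete.

We now use the graph argument of [BS, CTT]. Given $N$, write points of $\mathbb H^{4,2}$ as $\cosh t\,n+\sinh t\,e$, with unit vectors $n\in N$ and $e\in N^\perp$. The metric is
$$dt^2+\sinh^2t\,|de|^2-\cosh^2t\,|dn|^2.$$
The map $(t,e):P_X\to\mathbb H^4$ does not decrease lengths. It is therefore a covering, hence a diffeomorphism. This proves (a).

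Thus $P_X$ is a graph $n=n(t,e)$, with $|\partial_tn|\le1/\cosh t$. The same holds for any negative 3-plane, so we may choose one containing $p$. Then the angle between $n(t,e)$ and $p$ is at most
$$\int_0^t\frac{ds}{\cosh s}=\arccos\frac1{\cosh t},$$
which gives (b).

The first assertion in (c) follows from transversality and uniqueness of the intersection. For the second, note that for $t\ge T$ the rays at $(t,e)$ and $(T,e)$ are $Ce^{-T}$-close, uniformly in $j$. ∎

In particular, $X$ is a properly embedded plane. Its boundary $\partial X$ is compact and connected, and by Lemma 2.2 it lies in an open half-space. Hence the projectivized boundary determines $\partial X$ up to sign.

We also have the following convex hull property:
$$\text{a linear form that is nonnegative on }\partial X\text{ is nonnegative on }X.\tag{8}$$
Indeed, after adding $-\epsilon\langle F(o),\cdot\rangle$ for a point $o\in X$, the form is positive on $X$ outside a compact set. The maximum principle for $\Delta u=2u$ then applies.

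**Lemma 3.2.** *Let $u=-\langle F(o),F\rangle$ and $d=d(o,\cdot)$. Then $|du|\ge u\min(d/4,1/2)$. Moreover, for every $N\in\mathcal S$,*
$$d(o,x)\le C\,|F(x)-F(o)|_N.\tag{9}$$

*Proof.* Let $\xi=F(o)$. Proposition 3.1(b), applied to all points of $P_X$ over $x$, gives $\xi_0^2-|\xi_3|^2\ge1$. Since $\langle\xi,\xi\rangle=-1$, this means $|\xi_2|\le|\xi_1|$. By (5),
$$\operatorname{Hess}u\ge(u-|du|)\,g.$$
Lemma 2.2 gives $u(x)\ge c|F(x)|_o$, so $u$ is proper. All its critical points are nondegenerate minima, so $o$ is the only one.

Along a unit speed gradient line from $o$, the ratio $\sigma=|du|/u$ satisfies $\sigma'\ge1-\sigma-\sigma^2$. This is at least $\frac14$ when $\sigma\le\frac12$, which proves the first claim.

Integrating gives $u-1\ge cd^2$. Finally,
$$2u-2=\langle F-F(o),F-F(o)\rangle\le|F-F(o)|_N^2. \qquad ∎$$

**Winding.** Exchange the roles of $o$ and $x$ in Lemma 3.2. We see that the $W_1(o)$-component $v_1$ vanishes on $X\cup\partial X$ only at $o$, where its derivative is the identity. So $\arg_o(v)=v_1/|v_1|$ is defined near $\partial X$ and has degree one on large circles in $X$.

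The next estimate locates a curve from a bound on the cone over $P_X$.

**Proposition 3.3.** *Let $N\in\mathcal S$. Let $\ell$ be a linear form with $|\ell|_N\le A$ and $\ell\ge|\cdot|_N$ on $P_X$. Then*
$$|v|_N\le C\,\ell(F(x))\,|v|_x\qquad\text{for all }x\in X,\ v\in V.\tag{10}$$
*At $x=\pi_X(N)$, the norms $|\cdot|_N$ and $|\cdot|_x$ are equivalent, with a constant depending only on $A$.*

*Proof.* The inequality $\ell\ge|\cdot|_N$ extends to the null vectors $F\pm\nu$, where $\nu\in W_3$ is a unit vector. Thus $|F\pm\nu|_N\le2\ell(F)$, which proves (10) on $\mathbb RF\oplus W_3$.

By Harnack's inequality, $|F|_N\le C\ell(F(x))$ on $B(x,1)$. Interior estimates for $\Delta F=2F$ give the same bound for $dF$ and $\operatorname{Hess}F$ at $x$. This proves (10) on $W_1\oplus W_2$.

Now let $x=\pi_X(N)$, and let constants depend on $A$. Write
$$p_X(N)=\tfrac12e^r(F+\nu)+\tfrac12e^{-r}(F-\nu),\qquad|\nu|=1,\quad r\ge0.$$
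This vector has $N$-norm $1$. So $n=F+\nu$ satisfies $|n|_N\le\ell(n)\le Ce^{-r}$, and $\ell(F(x))\le Ce^r$.

Extend $n$ to a $\nabla$-parallel field $n(s)$ along a unit speed geodesic through $x$. By (10) and Harnack's inequality, $|n''(s)|_N\le Ce^r$ for $|s|\le1$.

For any linear form $\ell'$ with $|\ell'|_N\le1$, the function $\psi(s)=(\ell+\ell')(n(s))$ satisfies
$$\psi\ge0,\qquad\psi(0)\le Ce^{-r},\qquad|\psi''|\le Ce^r.$$
Taylor's formula at $s=\pm e^{-r}$ gives $|\psi'(0)|\le C$. Since $\ell'$ is arbitrary, $|n'(0)|_N\le C$.

But $n'(0)$ is the value of $\Psi n$ on the direction of the geodesic. So (7) yields
$$1\le\varphi(n,\Psi_1n,\Psi_2n)\le Ce^{-r}.$$
Hence $r\le C$, and (10) gives $|\cdot|_N\le C|\cdot|_x$. The reverse inequality follows because both norms are self-dual for $\langle\,,\rangle$. ∎

## 4. The saddle inequality

Call $X$ and $Y$ **related** if $\langle X,P_Y\rangle\le0$ and $\langle Y,P_X\rangle\le0$. By Proposition 3.1(b) and (8), curves with the same boundary are related. The uniqueness in Theorem A is therefore a consequence of the following theorem, which is proved in §6.

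**Theorem 4.1.** *Related curves are equal.*

For a related pair, define $\pi:Y\to X$ by $\pi(y)=\pi_X(N(y))$, and define $\pi':X\to Y$ symmetrically. Put
$$\delta(y)=|F_X(\pi y)-F_Y(y)|_y,$$
and define $\delta'$ on $X$ likewise. Then $X=Y$ if and only if $\delta\equiv0$.

Lemma 2.2, applied on $Y$, shows that $\ell=-C\langle F_Y(y),\cdot\rangle$ satisfies the hypotheses of Proposition 3.3 with $N=N(y)$. This has three consequences.

* **(R1)** The norms $|\cdot|_y$ and $|\cdot|_{\pi y}$ are universally equivalent. In particular $\delta\le C$.
* **(R2)** Modulo $G$, any sequence of related pairs with base points $y_j$ and $\pi(y_j)$ subconverges to a related pair, and the maps $\pi$ converge smoothly. In particular, the derivatives of $\pi$ are universally bounded.
* **(R3)** By (9), $\pi\pi'$ and $\pi'\pi$ move points a bounded distance. They are thus properly homotopic to the identity, so they are onto, and so are $\pi$ and $\pi'$.

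**Proposition 4.2.** *For related curves, $|\operatorname{Jac}\pi|\le1-c\,\delta^2$.*

*Proof.* Put $j=|\operatorname{Jac}\pi|$. We differentiate the map $p(y)=p_X(N(y))$ in two ways.

In the frame of $X$, we have $p=aF_X+\nu$ and $dp=H+Z$, with all forms pulled back to $Y$. By (6),
$$\operatorname{tr}\langle dp,dp\rangle\ge|d\pi|^2+|Z|^2\ge2j+|Z|^2,$$
where $|Z|^2=\operatorname{tr}\langle Z,Z\rangle\ge0$.

In the frame of $Y$, we have $p=(t,0,w,0)$ with $t^2+|w|^2=1$. Relatedness gives $t\ge0$. Here $dp=\nabla p+\Psi p$, with $\nabla p\in N$ and $\Psi p\in N^\perp$. With $\beta,\kappa$ now those of $Y$,
$$|\Psi p|^2=2t^2+2\big(\beta^2+\tfrac14+|\kappa|^2\big)|w|^2\le2.\tag{11}$$
So $\operatorname{tr}\langle dp,dp\rangle\le2-|\nabla p|^2$. Comparing the two estimates gives
$$j+\tfrac12|Z|^2+\tfrac12|\nabla p|^2\le1.\tag{12}$$
This is the nonlinear form of Nie's saddle property.

To make it strict, compute $\varphi(p,dp_1,dp_2)$ in both frames. The mixed terms vanish in each, so
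$$\varphi(p,H_1,H_2)+\varphi(p,Z_1,Z_2)=\varphi(p,\nabla_1p,\nabla_2p)+\Omega,$$
where $\Omega=\varphi(p,\Psi_1p,\Psi_2p)$.

The second and third terms are area forms of a hyperbolic plane and of a sphere. They are bounded in absolute value by $\frac12|Z|^2$ and $\frac12|\nabla p|^2$. By (7) and (12), $a^3j\le|\Omega|+1-j$. That is,
$$j\le\frac{1+|\Omega|}{1+a^3}.\tag{13}$$

From (1),
$$\Psi_1p=(0,\,t+\beta w,\,0,\,\kappa w+\tfrac12\bar w),\qquad\Psi_2p=(0,\,i(t-\beta w),\,0,\,i(\kappa w-\tfrac12\bar w)).$$
Using $2\beta|\kappa|\le\frac34$, we obtain
$$\Omega=t^3-\big(\beta^2+\tfrac54-|\kappa|^2\big)t|w|^2+2\beta\operatorname{Re}(\kappa w^3)\le1-\tfrac14|w|^2.$$

We claim that also $\Omega\ge-1+c$. Since $J_p$ is an isometry of $N^\perp$, we have $|\Omega|\le\frac12|\Psi p|^2\le1$. By (R2), it suffices to exclude $\Omega=-1$.

If $\Omega=-1$, then $w\neq0$, and (11) forces $\beta^2=\frac12$ and $|\kappa|=\frac12$ at $y$. The strong maximum principle in (2) and (3) shows that $Y$ is the flat curve. Since $\langle p,Y\rangle\le0$, formula (4) shows that the three numbers
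$$t+\sqrt2\operatorname{Re}(\bar w\zeta^2),\qquad\zeta^6=1,$$
are nonnegative. Their product is $t^3-\frac32t|w|^2+\frac1{\sqrt2}\operatorname{Re}w^3=\Omega$, a contradiction.

Therefore $|\Omega|\le1-c|w|^2$. By (R1), $\nu$ is bounded, so (13) gives $j\le1-c(|w|^2+|\nu|^2)$. Finally, (R1) also gives $\delta\le C(|w|+|\nu|)$. ∎

**Corollary 4.3.** *If $X$ and $Y$ are related and $X$ has finite total curvature, then $X=Y$.*

*Proof.* Let $\phi=\pi\pi'$ and $e=\delta'+\delta\circ\pi'$, a bounded function on $X$. Proposition 4.2, (9) and (R1) give
$$|\operatorname{Jac}\phi|\le1-ce^2,\qquad d(x,\phi x)\le Ce(x).$$
Let $\chi\ge0$ be Lipschitz with compact support. Let $L(x)$ be its Lipschitz constant on the ball about $x$ of radius $C\sup e$. Since $\phi$ is onto, the area formula gives
$$\int\chi^2\le\int(\chi\circ\phi)^2|\operatorname{Jac}\phi|\le\int(\chi+CeL)^2(1-ce^2).$$
Expanding and absorbing the mixed term yields $\int\chi^2e^2\le C\int L^2$.

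By Gauss–Bonnet, $X$ has quadratic area growth. Take $\chi=1$ on $B(o,R)$, $\chi=2-\log d/\log R$ for $R\le d\le R^2$, and $\chi=0$ beyond. Then $\int L^2=O(1/\log R)$. Letting $R\to\infty$ gives $e=0$. ∎

## 5. Counterexamples persist under deformation

Call $X$ **exceptional** if it is related to some $Y\ne X$. All Hölder norms in this section are uniform norms over the whole curve.

**Lemma 5.1.** *There is a universal $\epsilon>0$ with the following property. Let $Y$ be an A-curve, and let $\gamma:Y\to G$ be smooth, with $B=\gamma^{-1}d\gamma$ satisfying $\|B\|_{C^2}\le\epsilon$. Then there is a section $\xi$ of $W_2\oplus W_3$ with $\|\xi\|_{C^{2,\alpha}}\le C\|B\|_{C^2}$ such that*
$$\gamma f_\xi,\qquad f_\xi=\sqrt{1+\langle\xi,\xi\rangle}\,F+\xi,$$
*is a complete A-curve. The section $\xi$ is unique in a $C^{2,\alpha}$-ball of universal radius.*

*Proof.* Let $T\subset f_\xi^\perp$ be the image of $df_\xi+Bf_\xi$. Let $A:T\to T^\perp$ be the off-diagonal block of $J_{f_\xi}$. We must solve $A=0$.

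Identify $T$ and $T^\perp$ with $W_1$ and $W_2\oplus W_3$ by projection. The identity $J^2=-1$ gives $Aj'+j''A=0$, where the diagonal blocks $j',j''$ are close to $i$. So $A$ vanishes as soon as its antilinear part does.

That antilinear part is a universal smooth function of $(\xi,\nabla\xi,B,\beta,\kappa)$. We linearize it in $\xi$ at $(\xi,B)=0$. The variation of $J$ sends $(0,1,0,0)$ to $(0,0,i\bar\xi_3,i\bar\xi_2)$. Together with (1), this shows that the linearization is $2i\mathcal D$, where
$$\mathcal D\xi=\big(\bar\partial\xi_2+\bar\xi_3+\bar\kappa\xi_3,\ \ \bar\partial\xi_3+\bar\xi_2\big).$$
Here $\bar\partial=\tfrac12(\nabla_1+i\nabla_2)$ and $\partial=\tfrac12(\nabla_1-i\nabla_2)$.

The curvature of $\nabla$ is $-[\Psi_1,\Psi_2]$, so on $W_3$ we have $4\partial\bar\partial=\Delta+\frac12-2|\kappa|^2$. Hence $\mathcal D\xi=(s_2,s_3)$ is equivalent to $\bar\xi_2=s_3-\bar\partial\xi_3$ together with
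$$\Delta\xi_3-M\xi_3=4(\partial s_3-\bar s_2),\qquad M\xi_3=(\tfrac72+2|\kappa|^2)\xi_3+4\kappa\bar\xi_3.$$
The symmetric operator $M$ has eigenvalues $\frac72+2|\kappa|^2\pm4|\kappa|\ge2$.

Solving Dirichlet problems on an exhaustion and applying the maximum principle to $|\xi_3|^2$ gives a solution with a universal sup bound. Bounded solutions are unique by the Omori–Yau principle. Schauder estimates then show that $\mathcal D:C^{2,\alpha}\to C^{1,\alpha}$ has a universally bounded inverse. The last derivative of $\xi_2$ comes from the first component of $\mathcal D$.

The implicit function theorem now gives $\xi$. The resulting curve is smooth by elliptic regularity. Its first and second fundamental forms are uniformly close to those of $Y$, so it is a complete A-curve. ∎

**Lemma 5.2.** *There is a universal $\delta_0>0$ such that $\sup\delta>\delta_0$ for every related pair with $X\ne Y$.*

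*Proof.* Suppose that $\sup\delta\to0$ along a sequence of related pairs $X_j\neq Y_j$. In every pointed limit the two curves coincide.

Since $\pi$ is onto, over each ball $B(x,2)\subset X_j$ some piece of $Y_j$ is a normal graph $f_\xi$. The $C^3$-norm of $\xi$ tends to zero, uniformly in $x$. By (9), two such graphs have intrinsically close points over a common base point. So for large $j$ they agree on the overlaps of the balls $B(x,1)$.

They thus define a small global section $\xi$. The uniqueness in Lemma 5.1, with $\gamma=1$, gives $\xi=0$. Hence $X_j\subset Y_j$, so $X_j=Y_j$, a contradiction. ∎

**Lemma 5.3.** *Let $\tilde q$ be a holomorphic sextic differential on $X$, with $\epsilon=\sup|\tilde q-q|$ below a universal constant. Then there is a complete A-curve $\tilde F=\gamma F$ on the same Riemann surface, with differential $\tilde q$ and $\|\gamma^{-1}d\gamma\|_{C^2}\le C\epsilon$.*

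*Proof.* Put $\tilde g=e^fg$ and $\tilde\beta^2=e^{l-2f}\beta^2$. Equations (2) become
$$\Delta f=2(e^f-1)-4\beta^2(e^{l-f}-1),$$
$$\Delta l=4\beta^2(e^{l-f}-1)-(e^f-1)-4\beta^{-4}\big(|\tilde q|^2e^{-f-2l}-|q|^2\big).$$
At $\tilde q=q$ and $f=l=0$, the linearized operator has components
$$\Delta f-(2+4\beta^2)f+4\beta^2l,\qquad\Delta l-(4\beta^2+8|\kappa|^2)l+(4\beta^2+1-4|\kappa|^2)f.$$
Each diagonal operator is invertible on bounded functions. By Lemma 2.1(a), the ratios of the off-diagonal to the diagonal coefficients are at most $\frac12$ and $\frac85$. Their product is less than $1$. The maximum principle and a Neumann series therefore give a universally bounded inverse.

The implicit function theorem gives a solution with $\|(f,l)\|_{C^4}\le C\epsilon$. Let $\gamma$ send each frame of $X$ to the frame of $\tilde X$ with the same tangent direction on $\Sigma$. Then $\gamma^{-1}d\gamma$ is the difference of the two flat connections, and its $C^2$-norm is at most $C\epsilon$. ∎

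**Proposition 5.4.** *There is a universal $\epsilon_0>0$ such that, if $X$ is exceptional and $\sup|\tilde q-q|\le\epsilon_0$, then the curve $\tilde X$ of Lemma 5.3 is exceptional.*

*Proof.* Let $Y\ne X$ be related to $X$. By (R1) and (R2), Lemma 5.1 applies to $\gamma\circ\pi:Y\to G$. It gives a curve $\tilde Y$. We claim that $\tilde X$ and $\tilde Y$ are related and distinct when $\epsilon$ is small.

Suppose this fails along a sequence with $\epsilon_j\to0$. For any base points $y_j$ and $x_j=\pi(y_j)$, normalize the pairs $(X_j,Y_j)$ so that they subconverge to a related pair $(X,Y)$. Move $(\tilde X_j,\tilde Y_j)$ by an element of $G$ so that $\gamma_j(x_j)=1$. Then $(\tilde X_j,\tilde Y_j)$ has the same limit $(X,Y)$. There are three possible failures.

First, suppose $\langle F_{\tilde Y_j}(y_j),p_j\rangle>0$ for some $y_j$ and some $p_j\in P_{\tilde X_j}$. By Proposition 3.1(c), the normalized $p_j$ subconverge to a nonzero $\xi\in\overline{\mathbb R_+P_X}$. This vector satisfies $\langle\xi,\xi\rangle\le0$ and $\langle\xi,Y\rangle\le0$, with equality at the base point. This contradicts Lemma 2.2.

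Second, suppose the same happens with the two curves exchanged. The same argument applies, because every point of $X_j$ has the form $\pi(y_j)$.

Third, suppose $\tilde X_j=\tilde Y_j$. By Lemma 5.2, choose $y_j$ with $\delta(y_j)\ge\delta_0$. In the limit $X=Y$, while $\delta\ge\delta_0$ at the base point. This is again a contradiction. ∎

## 6. Proof of Theorem 4.1

We will multiply $q$ by large constants. First we arrange that $q$ is not small on any large ball.

**Lemma 6.1.** *For any A-curve there is a holomorphic sextic differential $q'$ such that*
$$\sup|q'-q|\le\epsilon_0,\qquad\inf_x\ \sup_{B(x,20)}|q'|>0.$$

*Proof.* Let $U$ be the set of points $x$ such that $K\le-\frac1{12}$ on $B(x,10)$. There is a $c_1>0$ with $\sup_{B(x,1)}|q|\ge c_1$ for all $x\notin U$. Otherwise a pointed limit would have $q=0$ but not $K\equiv-\frac16$, contrary to Lemma 2.1(a).

Choose a maximal $20$-separated set $\{x_j\}\subset U$. On $B(x_j,10)$, with $d=d(x_j,\cdot)$, put
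$$\psi=\log(d^2/100)+1-d^2/100,$$
and put $\psi=0$ elsewhere. Then $\psi\le0$, and $\psi$ is $C^1$ away from the $x_j$. Since $\Delta d\ge1/d$, we have $\Delta\psi\ge-\frac1{25}$ on these balls.

Give the square of the canonical bundle the metric induced by $g$, multiplied by $e^{-\psi}$. Its curvature is a positive multiple of $-4K+\Delta\psi$. This is nonnegative everywhere and at least $\frac14$ on the balls.

Let $s_j$ be smooth cubic differentials, uniformly bounded in $C^1$, supported in $B(x_j,2)$ and holomorphic on $B(x_j,1)$, with $|s_j(x_j)|=1$. For $a\in\ell^2$, Hörmander's theorem [De] says that the minimal solution of $\bar\partial v=\sum a_j\bar\partial s_j$ satisfies
$$\int|v|^2e^{-\psi}\le C\|a\|^2.$$
Since $e^{-\psi}$ is not integrable at $x_j$, we have $v(x_j)=0$.

The cubic differential $Ea=\sum a_js_j-v$ is holomorphic and linear in $a$. By the mean value inequality, $\sup|Ea|\le C\|Ea\|_{L^2}\le C\|a\|$. So the images $f_j$ of the standard basis vectors satisfy
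$$|f_j(x_k)|=\delta_{jk},\qquad\sum_j|f_j(x)|^2\le C\quad\text{for all }x.$$

As in Shapiro and Shields [SS], we now take squares. Put $q'=q+\epsilon\sum\pm f_j^2$, with signs chosen so that $|q'(x_j)|\ge\epsilon$. The series converges boundedly, so $q'$ is holomorphic. It has the required properties once $C\epsilon\le\min(\epsilon_0,c_1/2)$. ∎

Suppose now that an exceptional curve exists. By Proposition 5.4, there is an exceptional curve $X_0$ whose differential is the $q'$ of Lemma 6.1.

On every complete A-curve, $|q|\le\frac14$. So Proposition 5.4 can be applied repeatedly. We obtain exceptional curves $X_n$, all on the same Riemann surface $\Sigma$, with differentials $\lambda_nq'$, where $\lambda_n=(1+\epsilon_0)^n$.

Choose $Y_n$ related to $X_n$ and points $y_n$ with $\delta(y_n)\ge\delta_0$, and put $x_n=\pi(y_n)$. By (R2), a subsequence converges to a related pair $X_\infty\ne Y_\infty$. We show that $X_\infty$ has finite total curvature, which contradicts Corollary 4.3.

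By Lemma 6.1, the pointed curves $(X_0,x_n)$ subconverge, modulo $G$, to a curve with nonzero differential. So there are conformal charts $\{|z|\le2\}$ of $\Sigma$, centred at $x_n$, in which $q'=f_n\,dz^6$ and $f_n\to f\not\equiv0$ uniformly.

In these charts, write the metric of $X_n$ as $\lambda_n^{1/3}e^{u_n}|dz|^2$. The functions $u_n$ are subharmonic, because $K\le0$. Lemma 2.1(c) gives a constant $A$, independent of $n$, such that
$$\tfrac13\log|f_n|\le u_n\le A\qquad\text{on }|z|\le1.$$
Thus $u_n$ is bounded in $L^1$ on that disc. Testing against a cutoff function shows that the mass of its Laplacian on $|z|\le\frac12$ is bounded. In other words, the total curvature of $X_n$ on this smaller disc is bounded.

The smaller disc contains a fixed annulus about $0$ on which $|f_n|$ is bounded below. So the distance in $X_n$ from $x_n$ to $\{|z|=\frac12\}$ tends to infinity. Hence $X_\infty$ has finite total curvature. This contradiction proves Theorem 4.1. ∎

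## 7. Continuity and existence

**Lemma 7.1.** *Suppose that $\partial X_j\to\Lambda$ in the Hausdorff topology on rays. Suppose also that there is $v\in V$ with $\langle v,\xi\rangle<0$ for every nonzero $\xi$ satisfying $\langle\xi,\xi\rangle\le0$ and $\langle\xi,\Lambda\rangle\le0$. Then $X_j$ subconverges to an A-curve $X$ that lies in the convex cone on $\Lambda$ and satisfies $\langle P_X,\Lambda\rangle\le0$.*

*Proof.* Fix $N\in\mathcal S$. Every limit $\xi$ of normalized points of $P_{X_j}$ satisfies the two inequalities in the hypothesis. So a fixed multiple $\ell$ of $-\langle v,\cdot\rangle$ satisfies $\ell\ge|\cdot|_N$ on $P_{X_j}$ for large $j$.

By Proposition 3.3 and Lemma 2.1(b), the curves pointed at $\pi_{X_j}(N)$ subconverge. The inequality $\langle P_{X_j},\partial X_j\rangle\le0$ passes to the limit.

Let $\ell'$ be a linear form that is nonnegative on $\Lambda$, and let $\epsilon>0$. Then $\ell'+\epsilon\ell\ge0$ on $\partial X_j$ for large $j$, and hence on $X_j$ by (8). So $\ell'\ge0$ on $X$. ∎

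**Proof of Theorem A.** Only continuity remains. Suppose $\partial X_j\to\partial Y$. By (8) and Lemma 2.2, any $v\in Y$ satisfies the hypothesis of Lemma 7.1. The conclusions of that lemma, together with (8), show that every subsequential limit is related to $Y$. By Theorem 4.1 it equals $Y$. ∎

For Theorem B we use the following facts from [FG, §§1, 6, 7].

1. Positive tuples of flags are, up to $G$, those of the form $(B^+,B^-,u_1B^-,u_1u_2B^-,\dots)$, with the $u_i$ in Lusztig's semigroup $U_{>0}$. In a suitable basis of $V$, the elements of $U_{>0}$ are unitriangular matrices with nonnegative entries.
2. Positive framed representations of an ideally triangulated surface are parametrized by a positive triple for each triangle and a shear in the positive Cartan subgroup for each edge.
3. Positive representations with matching loxodromic boundary monodromies glue to a positive representation. On a closed surface, positive means Hitchin. (For doubling, see also [LMc, §9].)

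**Lemma 7.2.** *Every continuous positive map $\xi$ from $S^1$ to the flag manifold is a uniform limit of reparametrized limit maps of Hitchin representations of closed surface groups. These can be chosen to agree with $\xi$ on any given finite set.*

*Proof.* Let $Z\subset S^1$ have $n\ge3$ points. Triangulate the $n$-punctured sphere as the union of two ideal $n$-gons. Give the first polygon the parameters of $\xi|_Z$, and the second polygon any positive parameters.

Consider the monodromy around a puncture. Its simple root values, relative to the framing flag, are the products of those of the adjacent shears, times factors that depend only on the triangles. So we may take the shears on the $n$ common sides so large that every peripheral monodromy is loxodromic and attracts to its framing flag.

Doubling now gives a Hitchin representation of a closed surface. Its limit map contains the attracting flags, so it passes through $\xi(Z)$ in the correct cyclic order.

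Do this for increasing finite sets $Z_j$ with dense union. We obtain positive maps $\xi_j$ equal to $\xi$ on $Z_j$. Normalize $\xi(a)=B^+$ for some $a\in Z_1$, and write $\xi=uB^-$ and $\xi_j=u_jB^-$ away from $a$.

Let $s<t<s'$, with $s,s'$ consecutive in $Z_j$. Then
$$u(s)^{-1}u(s')=\big(u(s)^{-1}u_j(t)\big)\big(u_j(t)^{-1}u(s')\big),$$
and both factors lie in $U_{>0}$. So the first factor lies entrywise between the identity and $u(s)^{-1}u(s')$. Thus $\xi_j\to\xi$ locally uniformly away from $a$. A second choice of $a$ completes the proof. ∎

**Proof of Theorem B.** Uniqueness follows from Theorem A, since the projectivized boundary determines $\partial X$ up to sign.

For existence, take Hitchin representations $\rho_j$ as in Lemma 7.2. Each has an equivariant A-curve $X_j$ [Ba, La2, Nie], which is complete by cocompactness.

We first identify $\partial X_j$. Since $\rho_j$ is Anosov [La1], the normalized frames $\hat F/\|\hat F\|$ accumulate at infinity on rank one maps, whose images are exactly the points of the limit curve. By Lemma 2.2, inequality (10) applies with $\ell=-C\langle F(o),\cdot\rangle$, and it gives $|\hat Fe_0|_o\ge c\|\hat F\|$ when $\hat F(o)=1$. Hence $\partial X_j$ projects onto the limit curve of $\rho_j$.

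Pass to a Hausdorff limit $\Lambda$ of the sets $\partial X_j$. It projects onto the given positive curve, and $\langle\Lambda,\Lambda\rangle\le0$. Distinct points of a positive curve are not orthogonal, because their flags are transverse. So $\Lambda$ contains no opposite rays. It is therefore a Jordan curve, and distinct rays in it have strictly negative product.

Moreover, $\Lambda$ spans $V$. Indeed, seven of its points lie on a Hitchin limit curve, and such curves are hyperconvex [La1]. So Lemma 7.1 applies, with $v$ an interior point of the convex cone on $\Lambda$. We obtain a curve $X$ in that cone. The only null rays of the cone are those of $\Lambda$, so $\partial X\subset\Lambda$.

Suppose $\partial X$ were a proper closed subset of the circle $\Lambda$. Then $\arg_o$ would have a continuous logarithm on $\partial X$, and hence on a neighbourhood of it. Large circles of $X$ lie in that neighbourhood, yet $\arg_o$ has degree one on them. So $\partial X=\Lambda$. ∎

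## 8. Proof of Theorem C

For $k=0$ the source is a point, so let $k\ge1$. The marked moduli space consists of the monic centred differentials
$$q=(z^k+a_{k-2}z^{k-2}+\dots+a_0)\,dz^6.$$
The unmarked spaces are the quotients of the marked ones by $\mathbb Z/(k+6)$, and the boundary map is equivariant. So it suffices to treat the marked case. Our $q$ differs from Evans's by a constant factor, which does not matter.

We use the following results from [Ev, Theorems A and B and the proof of the latter].

* Each $q$ has a unique complete solution of (2). Let $F_q:\mathbb C\to X_q$ be the corresponding curve, normalized by $\hat F(0)=1$.
* Its boundary is a polygon $\Delta_q$ with vertices $p_i$, $i\in\mathbb Z/(k+6)$.
* The vertex $p_i$ is the limit of $F_q$ along generic rays with argument near $2\pi i/(k+6)$. The sector between consecutive such rays accumulates on the edge $p_ip_{i+1}$.

In particular, $\arg_o$ has degree one on the loop $\Delta_q$, viewed in the space of rays.

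**Step 1: $\Delta_q$ is continuous in $q$.** Let $q_j\to q$. By Lemma 2.1, $\log h_j$ is locally bounded above, is bounded below away from the zeros of $q$, and has locally bounded Laplacian. So the solutions subconverge to a complete solution for $q$. By uniqueness, $F_{q_j}\to F_q$ on compact sets.

Now let $z\to\infty$, with $q$ in a compact set. In a natural coordinate for $q$, Lemma 2.1(c) bounds $|\kappa|$ below. So every pointed limit has bounded $\log|\kappa|$ and $\log\beta$. The Omori–Yau principle in (3) and (2) shows that it is the flat curve.

Hence, in a natural coordinate near the ray of argument $2\pi i/(k+6)$, the form $\hat F^{-1}d\hat F$ tends to that of the flat curve, locally uniformly in $q$. The ray is asymptotically in the positive real direction.

For directions within $\pi/12$ of this one, the flat matrices $\Psi$ are symmetric and have the common simple top eigenvector $E_1$. This vector is not Euclidean-orthogonal to $e_0$. So, far out, transport along each unit segment in such a direction uniformly contracts a fixed ball of rays about $E_1$ that contains $e_0$.

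It follows that the sector of half-angle $\pi/12$ with apex $z$ on the ray is mapped by $F_q$ to a set of rays whose diameter tends to zero as $z\to\infty$. This holds locally uniformly in $q$. Thus $p_i(q)$ is a locally uniform limit of continuous functions of $q$. The edges are determined by the vertices, since $\Delta_q$ lies in an open half-space.

**Step 2: if $g_j\in G$ and $g_j\Delta_{q_j}\to\Delta_q$ as marked projective polygons, then $q_j\to q$.** This gives both injectivity and continuity of the inverse. We may pass to subsequences.

For some sign $\sigma$, we have $\sigma g_j\Delta_{q_j}\to\Delta_q$ as loops of rays. By Theorem A, $\sigma g_jX_{q_j}\to X_q$. Since $J_{-p}=-J_p$, the loop $\sigma g_j\Delta_{q_j}$ has degree $\sigma$ for the map $\arg_o$ of its own curve. Its limit has degree one, so $\sigma=1$.

Smooth convergence provides embeddings $\phi_j$ of exhausting discs into $\mathbb C$ with $g_jF_{q_j}\circ\phi_j\to F_q$. Their Beltrami coefficients tend to zero smoothly. Choose affine maps $A_j(z)=a_jz+b_j$ so that $A_j^{-1}\phi_j$ fixes $0$ and $1$. Then $A_j^{-1}\phi_j$ converges smoothly to the identity, so
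$$g_jF_{q_j}\circ A_j\to F_q,\qquad A_j^*q_j\to q.$$

Comparing the two leading coefficients gives $a_j^{k+6}\to1$ and $b_j\to0$. So $a_j$ subconverges to a root of unity $a$, and $q_j$ and $g_j$ subconverge as well.

By Step 1, $g_j\Delta_{q_j}$ converges to $\Delta_q$ with its marking shifted by $a$. A loop of degree one is not invariant under a nontrivial cyclic shift. Hence $a=1$ and $q_j\to q$. ∎
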